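# A short proof of the Fang–Lu–Yoshikawa formula for the BCOV invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Lu and Yoshikawa computed the BCOV invariant of one-parameter families of Calabi–Yau threefolds with $h^{1,2}=1$. We give a short proof of their theorem in full. In the quotient of the two sides of their formula all $L^2$ norms cancel, leaving a local integral and one Quillen norm of the rank zero virtual bundle $\Omega^1-3\mathcal O$. We estimate this quotient directly, using only theorems about Quillen metrics on smooth manifolds. No theorem on degenerating Quillen metrics or degenerating Hodge structures is used.

## 1. The theorem

A *Calabi–Yau threefold* is a connected smooth projective threefold $X$ with $K_X$ trivial and $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$. Fix a Kähler form $\gamma$. We write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for $L^2$ norms with respect to $(2\pi)^{-3}\gamma^3/3!$. Cohomology classes are measured by their harmonic representatives. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

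Let $\tau_p$ be the Ray–Singer torsion of $\Omega^p_X$, let $\chi$ be the Euler number, and let $\eta\neq0$ be a holomorphic 3-form. Put $e=e_1\wedge\dots\wedge e_{b_2}$, where the $e_i$ are a basis of $H^2(X,\mathbb Z)/\text{torsion}$. The BCOV invariant is

$$
\tau_{\rm BCOV}(X)=\tau_1^{-1}\tau_2^{2}\tau_3^{-3}\;\|1\|^{-6}\,\|e\|^{-2}\,\|\eta\|^{\chi/6}\,
\exp\Big(-\frac1{12}\int_X\log|\eta|^2\;c_3(X,\gamma)\Big). \tag{1}
$$

This is [FLY, Definition 4.13], after cancelling the two volume factors in their term $\mathcal A$. It normalizes the torsion introduced in [BCOV]. The Weil–Petersson norm of $v\in H^1(T_X)$ is $\|v\|=\|\iota_v\eta\|/\|\eta\|$.

Let $\pi:\mathcal X\to S$ be a flat surjective morphism from an irreducible projective fourfold to a compact Riemann surface. Fix a point $\infty\in S$ and a nonempty finite set $\{D_k\}\subset S\setminus\{\infty\}$. Assume:

1. the fibres $X_p$ with $p\ne\infty,D_k$ are Calabi–Yau threefolds with $h^{1,2}=1$;
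2. each $X_{D_k}$ has exactly one singular point, an ordinary double point (a *node*);
3. $\mathcal X$ is smooth along $X_\infty$.

The total space may be singular at the nodes. The relative dualizing sheaf $K_{\mathcal X/S}$ is invertible, and $L=\pi_*K_{\mathcal X/S}$ is torsion free of rank one, hence a line bundle.

For $p\neq\infty$ the Kuranishi space $\operatorname{Def}(X_p)$ is a smooth curve germ. For smooth fibres this is the Bogomolov–Tian–Todorov theorem, and for nodal fibres see Lemma 2. Let $r(p)$ be the vanishing order of the classifying map $\mu_p:(S,p)\to\operatorname{Def}(X_p)$, and put

$$
\mathcal D^*=\sum_k r(D_k)\,D_k,\qquad \mathcal R=\sum_{p\ne\infty}(r(p)-1)\,p .
$$

We will see in §6 that $\mathcal R$ is a well-defined divisor. Give $L$ the $L^2$ metric and $TS$ the Weil–Petersson metric.

**Theorem** ([FLY, Main Theorems 1.1 and 11.3]). *Let $\Xi$ and $V$ be nonzero meromorphic sections of $L$ and $TS$, and set*

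$$
A=\mathcal D^*-\Big(24+\frac\chi2\Big)\operatorname{div}\Xi-6\operatorname{div}V-6\mathcal R .
$$

**(a)** *There is a locally integrable function $F$ on $S$ with $dd^cF=\delta_A-(\deg A)\,\delta_\infty$ such that*

$$
\tau_{\rm BCOV}=\big\|e^{F}\,\Xi^{48+\chi}\otimes V^{12}\big\|^{1/6}.
$$

**(b)** *Let $S=\mathbb P^1$, with coordinate $\psi$ such that $\psi(\infty)=\infty$. Write $\operatorname{div}\Xi=\sum m_iP_i+m_\infty\infty$, $\mathcal R=\sum(r_j-1)R_j$ and $r_k=r(D_k)$. Then for some constant $C>0$,*

$$
\tau_{\rm BCOV}(X_\psi)=C\left\|\frac{\prod_k(\psi-D_k)^{2r_k}}{\prod_i(\psi-P_i)^{(48+\chi)m_i}\prod_j(\psi-R_j)^{12(r_j-1)}}\;\Xi_\psi^{48+\chi}\otimes\Big(\frac{\partial}{\partial\psi}\Big)^{12}\right\|^{1/6}.
$$

Where zeros and poles cancel, the formulas are read by continuity. In [FLY] it is also assumed that $X_\infty$ has normal crossings, and their Theorem 11.3 assumes that the nodal fibres are Calabi–Yau with $h^2(\Omega^1)=1$. We need neither assumption.

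## 2. Earlier proofs, and what is new

The difficulty lies at the singular fibres. The proof in [FLY] determines separately the singularities of the Quillen metrics and of the $L^2$ metrics attached to all the $\Omega^p$.

- For the Quillen metrics it uses Yoshikawa's theorem [Y1]. That theorem extends work of Bismut [Bi] and rests on the Bismut–Lebeau formula, a resolution of the Gauss map, and Barlet's asymptotic expansions.
- For the $L^2$ metrics it uses semistable reduction, the theorems of Schmid and Steenbrink, the curvature of the Hodge metric, and Tian's asymptotics of the Weil–Petersson metric.

Yoshikawa [Y2] sharpened these results along the same lines. Eriksson, Freixas i Montplet and Mourougane [EFM1, EFM2] streamlined the method and extended it to every dimension. In particular, [EFM2, Theorem B] gives the coefficient at a node. Eriksson and Freixas i Montplet [EF2] treat all isolated hypersurface singularities, using mixed Hodge modules.

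The shortest earlier route to formulas of this kind that I know is that of [EFM3]; see also [MR, EF1]. There the arithmetic Riemann–Roch theorem gives $\tau_{\rm BCOV}$ up to a rational function. Its divisor is then found from the Quillen and Hodge-theoretic asymptotics of [EFM2].

These later works prove more general results. What is new here is the proof, which rests on three points.

1. **No $L^2$ norm is estimated.** These norms cancel exactly in the quotient of the two sides of the theorem (Lemma 1). Their asymptotics are replaced by the algebraic fact that one explicit section is a frame at a node (Lemma 3).
2. **The remaining Quillen norm belongs to a virtual bundle of rank zero.** For a metric that is flat near the node, the singular term of the Bismut–Lebeau formula therefore vanishes. The exponent at the node is one Chern number on $\mathbb P^3$, namely $\frac14-\frac1{12}=\frac16$.
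3. **At infinity a crude bound suffices**, because the logarithm of the quotient is harmonic. The bound follows from the Nullstellensatz and the constancy of volumes of fibres.

The idea of applying the Bismut–Lebeau formula to a fibre inside the total space, together with the Gauss map, comes from [Bi, Y1]. Serre duality is used to pass from $p=2,3$ to $p=0,1$ already in [FLY, §8]. Expressing $\tau_{\rm BCOV}$ through norms of rational sections is in the spirit of [MR, EFM3].

## 3. Three standard formulas

Besides classical algebraic geometry (duality, base change, Hodge decomposition, resolution of singularities, Kuranishi spaces and Hilbert schemes), we use the following three results. They concern smooth manifolds only.

For a holomorphic Hermitian bundle $\xi$ on a compact Kähler manifold, put $\lambda(\xi)=\bigotimes_q(\det H^q(\xi))^{(-1)^q}$. Its Quillen metric is $\|\cdot\|_Q^2=\tau(\xi)\|\cdot\|^2$. Here $\tau(\xi)=\exp(-\sum_q(-1)^qq\,\zeta_q'(0))$, and $\zeta_q$ is the zeta function of the Laplacian on $\xi$-valued $(0,q)$-forms. In a family, $\lambda(\xi)$ denotes the line bundle $\det R\pi_*\xi$ of [KM], which is multiplicative in exact sequences. We extend the notation to virtual bundles.

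For an exact sequence $\mathcal E:0\to\xi'\to\xi\to\xi''\to0$ of Hermitian bundles, Bott–Chern classes are normalized by $dd^c\widetilde\phi(\mathcal E)=\phi(\xi'\oplus\xi'')-\phi(\xi)$.

**(Q1) Curvature** [BGS, Theorem 0.1]. In a smooth projective family with any smoothly varying Kähler metrics on the fibres, the Quillen metric is smooth. If $T$ is the relative tangent bundle and $\sigma$ is a holomorphic frame of $\lambda(\xi)$, then

$$-dd^c\log\|\sigma\|_Q^2=\big[\pi_*\big(\operatorname{Td}(T)\operatorname{ch}(\xi)\big)\big]^{(1,1)}.$$

**(Q2) Anomaly** [BGS, Theorem 0.3]. For $\mathcal E$ as above on a compact Kähler manifold $X$,

$$\log\frac{\|\cdot\|^2_{Q,\lambda(\xi)}}{\|\cdot\|^2_{Q,\lambda(\xi')\otimes\lambda(\xi'')}}=\int_X\operatorname{Td}(TX)\,\widetilde{\operatorname{ch}}(\mathcal E).$$

**(Q3) Immersion** [BL, Theorem 0.1]. Let $Z$ be a compact Kähler manifold and $N$ a Hermitian line bundle on it. Let $s$ be a section of $N$ vanishing transversally along $X$, and give $X$ the induced metric. Let $\mathcal N$ be the sequence $0\to TX\to TZ|_X\xrightarrow{ds}N|_X\to0$. Under the canonical isomorphism $\lambda(\xi|_X)\cong\lambda(\xi-\xi\otimes N^{-1})$,

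$$
\log\frac{\|\cdot\|^2_{Q,\lambda(\xi|_X)}}{\|\cdot\|^2_{Q,\lambda(\xi-\xi\otimes N^{-1})}}
=-\int_Z\frac{\operatorname{Td}(TZ)\operatorname{ch}(\xi)}{\operatorname{Td}(N)}\log|s|^2-\int_X\frac{\widetilde{\operatorname{Td}}(\mathcal N)\operatorname{ch}(\xi)}{\operatorname{Td}(N)}+c,
$$

where $c$ is a sum of characteristic numbers. This is the case of a smooth divisor in the Bismut–Lebeau formula, written as in [Y1, (5.5)].

## 4. The $L^2$ norms cancel

Let $X$ be a Calabi–Yau threefold with $h^{1,2}=1$. For nonzero $\eta\in H^0(K_X)$ and $v\in H^1(T_X)$, put

$$
u(X,\eta,v)=\log\tau_{\rm BCOV}(X)-\tfrac16\log\|\eta^{48+\chi}\otimes v^{12}\|. \tag{2}
$$

Let $\eta^\vee\in H^3(\mathcal O_X)$ and $\theta\in H^2(\Omega_X^1)$ be the bases dual to $\eta$ and $\iota_v\eta$ under the Serre pairing $(i/2\pi)^3\int_X$. Since $H^1(\Omega^1_X)=H^2(X,\mathbb C)$, we obtain a basis, well defined up to sign,

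$$
\sigma=e^{-1}\otimes\theta\otimes1^{-3}\otimes(\eta^\vee)^{3}\quad\text{of}\quad\lambda(\Omega^1_X-3\mathcal O_X).
$$

**Lemma 1.** *We have*

$$
u=\log\|\sigma\|_Q^2-\frac1{12}\int_X\log|\eta|^2\,c_3 . \tag{3}
$$

*In a smooth projective family over a curve, with $\eta$ and $v$ holomorphic and nowhere zero, $u$ is harmonic. Moreover, $u$ and $\tau_{\rm BCOV}$ do not depend on $\gamma$.*

*Proof.* Serre duality gives $\tau_p=\tau_{3-p}$, so $\tau_1^{-1}\tau_2^2\tau_3^{-3}=\tau_1\tau_0^{-3}$. It also gives $\|\eta^\vee\|=\|\eta\|^{-1}$ and $\|\theta\|=\|v\|^{-1}\|\eta\|^{-1}$. Hence

$$\|\sigma\|_Q^2=\tau_1\tau_0^{-3}\,\|e\|^{-2}\,\|1\|^{-6}\,\|v\|^{-2}\,\|\eta\|^{-8}.$$

Comparing with (1) and (2) gives (3).

In a family, the $e_i$ are flat, so $\sigma$ is locally a holomorphic frame. In terms of the Chern forms $c_i$ of $T$,

$$\operatorname{Td}(T)=1+\frac{c_1}2+\frac{c_1^2+c_2}{12}+\frac{c_1c_2}{24}+\cdots,$$

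$$\operatorname{ch}(T^\vee)-3=-c_1+\frac{c_1^2-2c_2}2-\frac{c_1^3-3c_1c_2+3c_3}6+\frac{c_1^4-4c_1^2c_2+4c_1c_3+2c_2^2}{24}+\cdots .$$

The $(4,4)$ part of the product is $-c_1c_3/12$. By (Q1), $dd^c\log\|\sigma\|^2_Q=\frac1{12}\pi_*(c_1c_3)$. Since $dd^c\log|\eta|^2=c_1$, formula (3) gives $dd^cu=0$.

Finally, as in [FLY], apply this to $X\times\mathbb P^1$ with the fibre metrics $(\gamma_0+|w|^2\gamma_1)/(1+|w|^2)$, $w\in\mathbb P^1$. A harmonic function on $\mathbb P^1$ is constant, so $\gamma_0$ and $\gamma_1$ give the same value. ∎

## 5. The nodal fibres

The following lemma belongs to the deformation theory of Friedman [Fr], Kawamata, Ran, Tian and Namikawa. When $h^{1,2}=1$, a count of Betti numbers proves it directly. We write $\Omega^1_X$ for the Kähler differentials and $T_X$ for their dual.

**Lemma 2.** *Let $X=X_{D_k}$.*

**(a)** *Any local frame of $L$ at $D_k$ is nowhere zero along $X$; in particular $K_X$ is trivial. The groups $H^1(\mathcal O_X)$, $H^2(\mathcal O_X)$, $H^0(\Omega^1_X)$, $H^0(T_X)$ and $H^1(T_X)$ vanish.*

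**(b)** *$\operatorname{Def}(X)$ is a smooth curve germ. It has a coordinate $t$ such that near the node the Kuranishi family is $t=z_1^2+\dots+z_4^2$.*

**(c)** *The Kuranishi family is the germ, at some point, of a morphism $Z\to B$ from a smooth projective fourfold to a smooth projective curve.*

*Proof.* (a) Let $y$ be a coordinate centred at $D_k$. Near the node, $\mathcal X$ is given by $\sum z_i^2=g(y)$, where $g(0)=0$ and $g\not\equiv0$. Up to homotopy, $X$ is obtained from $X_y$ by attaching a 4-cell along the vanishing sphere $\Sigma=\sqrt{g(y)}\,S^3$. So $X$ is connected. Being normal, it is irreducible.

A frame $\eta$ of $L$ is not divisible by $y$, so it is not identically zero on $X$. Therefore it is nonzero, hence nowhere zero, on the nearby smooth fibres. Its zero set is thus a divisor properly contained in $X$, and so is empty.

Near the node, $\eta=\phi(z,y)\,dz_1dz_2dz_3/z_4$ with $\phi(0,0)\neq0$. The form $dz_1dz_2dz_3/z_4$ restricts to a volume form on $S^3$. Hence $\int_\Sigma\eta\sim c\,g(y)$ with $c\ne0$. It follows that $[\Sigma]\neq0$ in $H_3(X_y,\mathbb Q)\cong\mathbb Q^4$. Thus $b_1(X)=0$ and $b_3(X)=3$.

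Let $\nu:\hat X\to X$ be a small resolution, which replaces the node by a $\mathbb P^1$. Its canonical bundle is trivial by Hartogs' theorem. Blowing up the $\mathbb P^1$ gives a projective manifold, so $\hat X$ satisfies Hodge decomposition and Hodge symmetry [DGMS, §5].

For odd $j$, the map $H^j(X,\mathbb Q)=H^j(\hat X,\mathbb P^1;\mathbb Q)\to H^j(\hat X,\mathbb Q)$ is onto. So $b_1(\hat X)=0$ and $2+2h^{2,1}(\hat X)=b_3(\hat X)\le3$. Together with Serre duality, this gives

$$h^{1,0}=h^{0,1}=h^{0,2}=h^{2,0}=h^{2,1}=0\quad\text{on }\hat X.$$

By Hartogs' theorem, $\mathcal O_X=\nu_*\mathcal O_{\hat X}$ and $T_X=\nu_*T_{\hat X}\cong\nu_*\Omega^2_{\hat X}$. Near the node there is a resolution $0\to\mathcal O_X\to\mathcal O_X^4\to\Omega^1_X\to0$. So $\Omega_X^1$ has no sections supported at the node, and it injects into $\nu_*\Omega^1_{\hat X}$. By Leray, $H^j(X,\nu_*\mathcal F)$ injects into $H^j(\hat X,\mathcal F)$ for $j\le1$. This proves the vanishing statements in degrees 0 and 1. Serre duality then gives $H^2(\mathcal O_X)=0$.

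(b) The node has the miniversal deformation $\sum z_i^2=t$, which gives a map $t:\operatorname{Def}(X)\to(\mathbb C,0)$. Its differential is the last arrow in the exact sequence

$$0\to H^1(T_X)\to\operatorname{Ext}^1(\Omega_X^1,\mathcal O_X)\to H^0\big(\mathcal Ext^1(\Omega^1_X,\mathcal O_X)\big)=\mathbb C .$$

By (a) this arrow is injective, so $t$ is a closed embedding. It is nonconstant because $\mathcal X$ smooths the node. Hence it is an isomorphism.

(c) Embed $X$ in a projective space so that $H^1(\mathcal O_X(1))=0$. Since also $H^2(\mathcal O_X)=0$, there is no obstruction to extending $\mathcal O_X(1)$ and its sections along deformations of $X$. So the map from the germ of the Hilbert scheme at $[X]$ to $\operatorname{Def}(X)$ is smooth.

Choose an irreducible algebraic curve through $[X]$ that is smooth there and transverse to the fibre of this map. Let $B$ be its smooth projective model, and pull back the universal family to $B$. By (b) the total space is smooth along $X$. Resolve its singularities elsewhere to get $Z$. ∎

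## 6. The section $\sigma$ at a singular fibre

In §§6–7, $\pi:Z\to B$ is a morphism from a smooth projective fourfold to a curve, with a marked point $0\in B$. There are two cases.

- **Nodal case:** $Z\to B$ is as in Lemma 2(c), and $0$ corresponds to $X$.
- **Case at infinity:** $Z$ is a projective resolution of $\mathcal X$ that is an isomorphism over the smooth locus, $B=S$, and the marked point is $\infty$.

Let $t$ be a coordinate on a small disc $\Delta$ centred at $0$, chosen as in Lemma 2(b) in the nodal case. Put $f=t\circ\pi$, and let $Z_t$ be the fibre over $t$. Let $\eta$ be a frame of $\pi_*K_{Z/B}$ on $\Delta$, and let $v$ be the Kodaira–Spencer class of $\partial/\partial t$. In the nodal case $\eta$ is nowhere zero, by the argument of Lemma 2(a).

Put $\Omega=\Omega^1_{Z/B}$ and $\xi=\Omega^1_Z-4\mathcal O_Z$. Over $\Delta$, the exact sequence

$$
\mathcal E:\quad0\to\mathcal O_Z\xrightarrow{df}\Omega^1_Z\to\Omega\to0
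$$

identifies the line bundles $\lambda(\Omega-3\mathcal O_Z)$ and $\lambda(\xi)$. Let $\sigma_0$ be a holomorphic frame of this bundle on $\Delta$.

**Lemma 3.** *For small $t\ne0$ we have $v\neq0$, and $\sigma^{2}=h\,\sigma_0^{2}$ with $h$ meromorphic at $0$. In the nodal case $h$ is holomorphic and $h(0)\ne0$.*

*Proof. Nodal case.* The sheaf $\Omega$ is flat over $\Delta$, because $df$ stays injective on the reduced fibre $X$. By Lemma 2 and Serre duality,

$$h^0(\Omega_X^1)=0,\qquad h^3(\Omega^1_X)=h^0(T_X)=0,\qquad h^2(\Omega^1_X)=\dim\operatorname{Ext}^1(\Omega^1_X,\mathcal O_X)=1 .$$

These numbers agree with those of the smooth fibres. So does $h^1(\Omega^1_X)$, by constancy of the Euler characteristic, and so do the $h^q(\mathcal O_X)$. Hence all $R^q\pi_*\Omega$ and $R^q\pi_*\mathcal O_Z$ are free on $\Delta$ and commute with base change. It remains to check that each factor of $\sigma$ extends to a frame.

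- *The factors $1$ and $\eta^\vee$.* The first is clear. The second follows from relative duality, since $\eta$ is a frame.

- *The factor $\theta$.* Let $\partial:R^2\pi_*\Omega\to R^3\pi_*\mathcal O_Z$ be the connecting map of $\mathcal E$. On each fibre it is, up to sign, the product with $v\in\operatorname{Ext}^1(\Omega^1_{Z_t},\mathcal O_{Z_t})$. At $t=0$ we have $v\ne0$, because the family is the Kuranishi family. By Serre duality $\partial$ is an isomorphism at $0$, hence near $0$. Thus $v\neq0$ near $0$, and $\theta=\pm\partial^{-1}\eta^\vee$ is a frame.

- *The factor $e$.* Up to homotopy, $\pi^{-1}\Delta$ is $Z_t$ with a 4-cell attached, so the $e_i$ extend to integral classes on $\pi^{-1}\Delta$. Since $H^2(\pi^{-1}\Delta,\mathcal O)=0$, they are Chern classes of line bundles. They therefore define holomorphic sections of $R^1\pi_*\Omega$ on $\Delta$.

  Let $\kappa$ be the class of an ample line bundle on $Z$. The bilinear form $\langle a,a'\rangle=\int_{Z_t}a\,a'\kappa$ on $R^1\pi_*\Omega$ is holomorphic on all of $\Delta$, since it is given by cup product, the natural map $\wedge^3\Omega\to K_{Z/B}$, and the trace. By hard Lefschetz, $\det\langle e_i,e_j\rangle$ is a nonzero constant. Hence the $e_i$ remain independent at $0$.

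*Case at infinity.* The Kodaira–Spencer map of $\mathcal X\to S$ is algebraic, and by the nodal case it is not identically zero. So it has finitely many zeros. This also shows that $\mathcal R$ is a well-defined divisor.

We may take $t$ and $\eta$ rational, since other choices multiply $\sigma$ by a unit. Serre duality is algebraic, so $\eta^\vee$ and $\theta$ are rational sections. The form $\langle\cdot,\cdot\rangle$ is algebraic too, and its discriminant takes a nonzero constant value on $e^{2}$. So $e^{2}$ is rational. Hence $\sigma^2$ is rational, and $h$ is meromorphic. ∎

## 7. The boundary estimate

**Proposition 4.** *Put $u(t)=u(Z_t,\eta,v)$. As $t\to0$, we have $u(t)=O(\log|t|^{-1})$. In the nodal case,*

$$u(t)=\tfrac16\log|t|^2+O(1).$$

*Proof.* Fix any Kähler metric on $Z$ and give the fibres the induced metrics.

**Step 1: the Gauss map.** Let $P\to Z$ be the bundle of hyperplanes in $TZ$. On $P$ there is the tautological sequence $0\to U\to TZ\to H\to0$. Give its terms the induced metrics, and let $x$ be the Chern form of $H$.

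For $t\ne0$, regard $Z_t$ as a submanifold of $P$ by $z\mapsto T_zZ_t$. These complex submanifolds of the compact Kähler manifold $P$ are homologous, so they all have the same volume. Therefore

$$
\int_{Z_t}|\beta|=O(1)\quad\text{for every smooth 6-form $\beta$ on }P. \tag{4}
$$

On $Z_t$ we have $U=TZ_t$, and $df$ is a frame of $H^{-1}$. Put $\ell=\log|df|^2$, so that $x=dd^c\ell$ on $Z_t$.

If the trivial bundle in $\mathcal E|_{Z_t}$ had the metric $|1|=|df|$, the dual sequence $\mathcal E^\vee$ would be the restriction of the tautological one. The Bott–Chern classes of $\mathcal E$ and $\mathcal E^\vee$ would then be restrictions of smooth forms $\beta_1,\beta_2$ on $P$. We use the metric $|1|=1$ instead. The formula for a change of metric on a line bundle [GS, §§1.2–1.3] gives

$$
\widetilde{\operatorname{ch}}(\mathcal E)=\frac{1-e^{-x}}{x}\,\ell+\beta_1,\qquad
\widetilde{\operatorname{Td}}(\mathcal E^\vee)=\operatorname{Td}(U)\,\frac{1-\operatorname{Td}(x)}{x}\,\ell+\beta_2, \tag{5}
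$$

where $\operatorname{Td}(x)=x/(1-e^{-x})$.

**Step 2: a formula for $u$.** Give $\mathcal O_{B\times B}(\text{diagonal})$ a smooth metric for which the canonical section has norm $|t'-t|$ near $(0,0)$. Pulling back gives Hermitian line bundles $N_t$ on $Z$, with sections $s_t$ cutting out $Z_t$. For small $t$ we have $|s_t|=|f-t|$ on a fixed neighbourhood of $Z_0$.

Apply (Q3) to $Z_t\subset Z$ and $\xi$. Here $\mathcal N=\mathcal E^\vee$, the bundle $N_t$ is flat along $Z_t$, and $c$ does not depend on $t$. Two further terms are bounded as $t\to0$.

- *The log Quillen norm of $\sigma_0$ in $\lambda(\xi-\xi\otimes N_t^{-1})$.* The isomorphisms in (Q3) come from the resolution of the structure sheaf of the graph of $\pi$ in $Z\times B$. So they form an isomorphism of holomorphic line bundles on all of $B$, including $t=0$. The Quillen metric on $\lambda(\xi-\xi\otimes N_t^{-1})$ is smooth on $B$, by (Q1) for the product family $Z\times B\to B$.

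- *The integral over $Z$.* It suffices to bound $\log|f-t|$ in $L^1$ near $Z_0$. Cover $Z_0$ by finitely many coordinate balls with centres off $Z_0$. On each ball, $\log|f-t|$ is plurisubharmonic and uniformly bounded above. Its mean is at least its value at the centre, which stays bounded.

So (Q3), followed by (Q2) for $\mathcal E$, gives

$$
\log\|\sigma_0\|^2_{Q,\lambda(\Omega-3\mathcal O)}=-\int_{Z_t}\widetilde{\operatorname{Td}}(\mathcal E^\vee)\operatorname{ch}(\xi)-\int_{Z_t}\operatorname{Td}(U)\,\widetilde{\operatorname{ch}}(\mathcal E)+O(1).
$$

The 4-form $\omega=\eta\wedge df$ is holomorphic on $\pi^{-1}\Delta$, and $\log|\eta|^2=\log|\omega|^2-\ell$. Substituting into (3), and using (4), (5) and Lemma 3, we obtain

$$
u(t)=\log|h(t)|+\int_{Z_t}\ell\,\alpha-\frac1{12}\int_{Z_t}\log|\omega|^2\,c_3(U)+O(1), \tag{6}
$$

where $\alpha$ is the following smooth form on $P$:

$$
\alpha=\Big[\operatorname{Td}(U)\,\frac{\operatorname{Td}(x)-1}{x}\operatorname{ch}(\xi)-\operatorname{Td}(U)\,\frac{1-e^{-x}}{x}+\frac{c_3(U)}{12}\Big]^{(3,3)} .
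$$

**Step 3: the crude bound.** Near $Z_0$, the holomorphic forms $df$ and $\omega$ vanish only where $f=0$. By the Nullstellensatz and compactness, their norms lie between $C^{-1}|f|^M$ and $C$ for some constants $C,M$. Hence $\ell$ and $\log|\omega|^2$ are $O(\log|t|^{-1})$ uniformly on $Z_t$. Since $h$ is meromorphic, (4) and (6) give $u(t)=O(\log|t|^{-1})$.

**Step 4: the node.** Near the node, $f=\sum z_i^2$. By Lemma 1 we are free to choose the Kähler metric, and we take it Euclidean on a ball $W=\{|z|<\delta\}$ with $\delta\le1$.

Such a metric exists. Write a given Kähler form as $dd^c\varphi$ on a coordinate ball, and let $\vartheta$ be a cutoff function equal to 1 near the centre. For small $\varepsilon>0$ and then large $C$, replace $\varphi$ by the regularized maximum of $\varphi+\varepsilon\vartheta\log|z|^2$ and $|z|^2-C$. The result is smooth and strictly plurisubharmonic. It equals $\varphi$ near the boundary and $|z|^2-C$ near the centre.

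In the nodal case $h$ and $\omega$ have no zeros, and $\ell$ is bounded outside $W$. So (4) and (6) give

$$u(t)=\int_{Z_t\cap W}\ell\,\alpha+O(1).$$

Over $W$ the bundle $\Omega^1_Z$ is flat of rank 4, so **the form $\operatorname{ch}(\xi)$ vanishes identically there**. Moreover $P|_W=W\times\mathbb P^3$, and $\alpha$ is pulled back from $\mathbb P^3$. In the cohomology of $\mathbb P^3$ we have $\operatorname{Td}(U)=(1-e^{-x})/x$ and $c_3(U)=-x^3$. Since

$$\Big(\frac{1-e^{-x}}x\Big)^2=1-x+\frac7{12}x^2-\frac14x^3+\cdots,$$

we find

$$\int_{\mathbb P^3}\alpha=\frac14-\frac1{12}=\frac16 .$$

On $W$ the Gauss map is $z\mapsto[z]$. Put $\rho([z])=\delta^2|\sum z_i^2|/|z|^2$, so that $\rho\le1$. On $Z_t\cap W$ we have $|z|^2/\delta^2=|t|/\rho$. Hence $\ell=\log(|t|/\rho)+\text{const}$ there, and the Gauss map is an unramified double cover of $\{\rho>|t|\}$. Therefore

$$
u(t)=2\int_{\mathbb P^3}\big(\log|t|-\log\max(\rho,|t|)\big)\,\alpha+O(1)=\frac16\log|t|^2+O(1).
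$$

The last equality holds because $|\log\max(\rho,|t|)|\le|\log\rho|$, which is integrable on $\mathbb P^3$. ∎

## 8. Proof of the theorem

Put $F(p)=6\,u(X_p,\Xi_p,V_p)$, identifying $V_p$ with its Kodaira–Spencer class. By (2),

$$\tau_{\rm BCOV}=\|e^F\,\Xi^{48+\chi}\otimes V^{12}\|^{1/6}.$$

By Lemma 1, $F$ is harmonic outside a finite set.

Let $p\ne\infty$ and let $y$ be a coordinate centred at $p$. Let $t=\mu_p(y)$ be the Kuranishi coordinate, which vanishes to order $r(p)$. A nowhere vanishing relative 3-form $\eta$ on the Kuranishi family pulls back to a frame of $L$, because the relative dualizing sheaf commutes with base change. Write $\Xi=a\,\eta$ and $(\mu_p)_*V=b\,\partial/\partial t$. Then

$$\operatorname{ord}_pa=\operatorname{ord}_p\Xi,\qquad\operatorname{ord}_pb=\operatorname{ord}_pV+r(p)-1,$$

and (2) gives

$$F=6\,u(X_y,\eta,\partial/\partial t)-\Big(24+\frac\chi2\Big)\log|a|^2-6\log|b|^2 .$$

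If $X_p$ is smooth, the first term is bounded. If $X_p$ is nodal, it is $r(p)\log|y|^2+O(1)$ by Proposition 4. In both cases

$$F=(\operatorname{ord}_pA)\log|y|^2+O(1).$$

At $\infty$, the sections $\Xi$ and $V$ are meromorphic multiples of frames, so Proposition 4 gives $F=O(\log|y|^{-1})$ in a local coordinate $y$.

A harmonic function on a punctured disc that is $O(\log|y|^{-1})$ is a multiple of $\log|y|^2$ plus a function harmonic on the disc. Hence $F$ is locally integrable, and $dd^cF=\delta_A+c\,\delta_\infty$ for some $c\in\mathbb R$. Integrating over $S$ gives

$$c=-\deg A=\Big(24+\frac\chi2\Big)\deg L+6\chi(S)+6\deg\mathcal R-\deg\mathcal D^* .$$

This proves (a).

For (b), take $V=\partial/\partial\psi$, and let $G(\psi)$ be the rational function in the statement. On $\mathbb C$ we have $\operatorname{div}G=2A$. So $F-\log|G|$ is harmonic on $\mathbb C$, and it is $O(\log|\psi|)$ at infinity. By Liouville's theorem it is constant. ∎

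For the mirror quintic, $\chi=200$, the $D_k$ are the fifth roots of unity, $\mathcal R=0$, and the standard form $\Xi$ has divisor $[0]$ on $\mathbb C$ [FLY, §12]. Part (b) then gives, as in [FLY], the formula predicted in [BCOV]:

$$\tau_{\rm BCOV}(X_\psi)=C\,\big\|\psi^{-62}(\psi^5-1)^{1/2}\;\Xi_\psi^{62}\otimes(\partial/\partial\psi)^3\big\|^{2/3}.$$
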